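\documentclass[aps,prd,onecolumn,nofootinbib,12pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\vb}{\bm b}
\newcommand{\vx}{\bm r}
\newcommand{\vp}{\bm p}
\newcommand{\vP}{\bm P}
\newcommand{\vu}{\bm u}
\newcommand{\vy}{\bm y}
\newcommand{\ve}{\bm e}
\newcommand{\vW}{\bm W}
\newcommand{\zb}{\bar z}
\newcommand{\ab}{\bar\alpha}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title{Complete One-Loop Medium Correction to Back-to-Back TEECs\\
in Heavy Ion Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the full $\mathcal O(\alpha_s)$ medium correction to the jet
function that controls transverse energy-energy correlators (TEECs) near
$\phi=\pi$. The existing calculation replaces the virtual term and the recoil
against soft gluons by a plus-prescription, and is restricted to large $N_c$
and a static harmonic medium. Our result includes these contributions and
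holds for quark and gluon jets at finite $N_c$, for a general dipole cross
section and density profile. It is ultraviolet finite and needs only the
three-body propagator inside the medium. Its one divergence is the BFKL kernel
acting on the dipole cross section, and is removed by renormalizing the
broadening factor. In the harmonic approximation the finite remainder is a
double integral of elementary functions. In a dense medium the previously
omitted contribution is negative and of the same order,
$\alpha_s\sqrt{\hat qL^2/E}$, as the one that was kept. It lowers the peak
further and cannot be absorbed in $\hat q$ or in a soft function. We also give
the two leading terms of the medium-induced tail, starting at
$(\pi-\phi)^{-3/2}$, in closed form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A fast parton that crosses the matter formed in a heavy ion collision is
deflected by collisions and by the radiation that they induce. The azimuthal
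decorrelation of nearly back-to-back jets measures this deflection, provided
that it can be separated from vacuum Sudakov radiation~\cite{MWXY}. The
transverse energy-energy correlator (TEEC)~\cite{Ali},
\begin{equation}
\frac1\sigma\frac{d\Sigma}{d\phi}
=\Big\langle\sum_{i,k}\frac{E_{T,i}E_{T,k}}{E_T^2}\,
\delta(\phi-\phi_{ik})\Big\rangle ,
\end{equation}
is well suited to this task. Here $E_T=\sum_iE_{T,i}$ and $\phi_{ik}$ is the
azimuthal separation of two particles. The TEEC depends on the final state only
through the energy flow, and near $\phi=\pi$ it obeys a transverse momentum
dependent (TMD) factorization formula~\cite{MoultZhu,Gao}.

Barata, Li, Sadofyev and Silva~\cite{BLSS} recently added medium-induced
radiation to this formula. They found that it lowers the peak several times
more than classical broadening does. Their $\mathcal O(\alpha_s)$ correction
is, however, incomplete. The virtual term and the recoil against soft gluons
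are replaced by a plus-prescription, and the divergence of the omitted piece is
deferred to a calculation of the soft function. The result is also limited to
large $N_c$ and to a static medium in the harmonic approximation. Its
evaluation takes up to four numerical integrations and an extrapolation in a
regulator.

Several ingredients needed to go further are known. Zakharov expressed the real
and virtual one-parton spectra at finite momentum fraction through a three-body
propagator, and used them to compute $\langle p_\perp^2\rangle$ of a
quark~\cite{Zak99,Zak18}. Liou, Mueller and Wu extracted the double and single
logarithms of this moment for soft gluons~\cite{LMW}. These logarithms
renormalize $\hat q$ and have been resummed~\cite{Iancu,BMT,CMT}. The medium
correlator is known to obey BFKL evolution in effective
theories~\cite{SV,MRSV}, and Ke, Terry and Vitev obtained a one-loop TMD beam
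function at first order in opacity~\cite{KTV}. The fully differential real
spectrum is now available numerically~\cite{IT,AD,LMS}. To our knowledge, the
energy-weighted jet function at finite impact parameter, to all orders in
opacity and with its finite terms, has not been computed.

In this work we compute it. We start from Zakharov's representation, adapted to
the TEEC measurement. We then extend an integration by parts, which Caron-Huot
and Gale used for the energy spectrum~\cite{CHG}, to finite impact parameter.
This gives the ultraviolet finite formula in Eq.~\eqref{eq:main}, the
renormalized TEEC in Eq.~\eqref{eq:final}, and the closed form in
Eqs.~\eqref{eq:HO} and~\eqref{eq:Z}. No colour quadrupole appears in any of
them. The closed form also lets us determine the sign and size of the term
omitted in Ref.~\cite{BLSS}. All results are analytic, and we report no
numerical study.

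Section~\ref{sec:vac} recalls the factorization formula.
Section~\ref{sec:med} derives and renormalizes the one-loop jet function, and
Sec.~\ref{sec:HO} evaluates it for a harmonic medium. The consequences for the
TEEC are discussed in Sec.~\ref{sec:limits}, and Sec.~\ref{sec:concl} contains
our conclusions. The appendices give the integrals.

\section{Back-to-back limit of the TEEC}\label{sec:vac}

Following Ref.~\cite{BLSS}, we take a colour-singlet $q\bar q$ pair, each
parton having transverse momentum $p_T$. At leading power in $\pi-\phi$,
\begin{equation}\label{eq:fact}
\frac1\sigma\frac{d\Sigma}{d\phi}
=\frac{p_T}{\pi}\int_0^\infty db\,\cos[b\,p_T(\pi-\phi)]\,
H\,S(b)\,J_q(b)\,J_{\bar q}(b),
\end{equation}
where the renormalization scale $\mu$ and the rapidity scale $\nu$ are
implicit. The momentum sum rule removes the fragmentation functions from the
jet function of a parton $a$, which leaves the partonic average
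\begin{equation}\label{eq:Jdef}
J_a(b)=\Big\langle\sum_i x_i\,e^{i\vb\cdot\vp_i/x_i}\Big\rangle_a .
\end{equation}
Here $x_i$ is the light-cone momentum fraction of parton $i$, and $\vp_i$ is
its momentum transverse to the initial direction of $a$. We treat $a=q$ and
unpolarized $a=g$ together, since hadronic collisions require both. Throughout,
$t$ is light-cone time, $E$ is the light-cone momentum of $a$, and the medium
occupies $0<t<L$.

\section{Medium-modified jet function at one loop}\label{sec:med}

\subsection{Assumptions}

The calculation rests on the following assumptions.
\begin{itemize}
\item \emph{Factorization.} As in Ref.~\cite{BLSS}, Eq.~\eqref{eq:fact} is
taken to hold in matter, with a vacuum hard function and with hadronization
outside the medium. Wide-angle gluons that connect the two legs while
scattering near the hard vertex are neglected.
\item \emph{Background field.} We use the BDMPS--Z formalism~\cite{BDMPS,Zak96},
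with a Gaussian, transversely homogeneous and isotropic field that is local in
$t$. A colour-singlet set of partons with generators $T_i$ is then attenuated
at the rate $-\sum_{i<k}T_i\cdot T_k\,v(\vx_i-\vx_k,t)$, where $v$ is half the
density times the dipole cross section. We take $v$ to be bounded, piecewise
smooth in $t$, and $\mathcal O(r^2\ln r)$ at small $r$. The unbounded harmonic
case is treated in Sec.~\ref{sec:HO}.
\item \emph{Short-lived gluons.} The field is local only on times longer than
the duration $\tau_0$ of a collision. Gluons that live less than $\tau_0$ are
part of the medium, and their effect is contained in $v$.
\end{itemize}

\subsection{Real and virtual contributions}

Let $\mathcal G$ be the unitary propagator of one parton, with Casimir $C_R$,
in the background field. The operator $e^{i\vu\cdot\vp}$ commutes with the
kinetic energy and translates the parton by $\vu$. In a time step $dt$ the
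field therefore multiplies it, on average, by $1-C_R\,v(\vu,t)\,dt$, so that
\begin{equation}\label{eq:onebody}
\big\langle\mathcal G^\dagger(\infty,t)\,e^{i\vu\cdot\vp}\,
\mathcal G(\infty,t)\big\rangle
=e^{-C_R\int_t^\infty dt'\,v(\vu,t')}\,e^{i\vu\cdot\vp}.
\end{equation}
Setting $t=0$ gives the classical broadening factor
\begin{equation}
J_a^{(0)}(b)=D_a(b)\equiv\exp\Big[-C_a\int_0^Ldt\,v(\vb,t)\Big].
\end{equation}

At $\mathcal O(\alpha_s)$ there are two vertices $a\to1+2$, at times $t_1<t_2$.
The daughters carry fractions $z$ and $\zb=1-z$. Their total momentum is
$\vP=\vp_1+\vp_2$, their relative momentum is $\vp=\zb\vp_1-z\vp_2$, and their
reduced mass is $\omega=z\zb E$. Averages over disjoint time intervals
factorize, and we evaluate them from the last interval to the first.

After $t_2$, the measurement in a real term is a sum of one-body operators,
$z\,e^{i\vb\cdot\vp_1/z}+\zb\,e^{i\vb\cdot\vp_2/\zb}$. In each of them the
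propagator of the unmeasured daughter meets its adjoint and drops out, for
every field configuration. Equation~\eqref{eq:onebody} then applies to the
measured daughter. In a virtual term it applies to the parent. Since
$\vp_1=z\vP+\vp$ and $\vp_2=\zb\vP-\vp$, the three operators that reach $t_2$
have the common form $h_j\,e^{i\vb\cdot\vP}e^{i\vx_j\cdot\vp}$, with
$\vx_j=\rho_j\vb$ and
\begin{equation}\label{eq:channels}
(h_1,\rho_1)=\Big(z,\frac1z\Big),\qquad
(h_2,\rho_2)=\Big(\zb,-\frac1\zb\Big),\qquad
(h_0,\rho_0)=(-1,0).
\end{equation}
The virtual channel $j=0$ has a negative weight because both of its vertices
lie on the same side of the cut.

Between $t_1$ and $t_2$, one side of the cut holds the pair and the other holds
the parent. Their centres move with the same mass $E$, so that
$e^{i\vb\cdot\vP}$ keeps them at the fixed separation $\vb$. Relative to the
parent, the daughters sit at $\vb+\zb\vx$ and $\vb-z\vx$, where $\vx$ is their
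own separation. The vertex fixes the colour state, and colour conservation
makes it an eigenstate of every $T_i\cdot T_k$. At any $N_c$, the relative
motion is thus described by the propagator $K(\vx,t_2;\vx',t_1)$ of
\begin{align}
\partial_{t_2}K&=\Big[\frac{i\nabla^2}{2\omega}-V(\vx,t_2)\Big]K,\label{eq:K}\\
V(\vx)&=\frac{C_1+C_2-C_a}{2}\,v(\vx)
+\frac{C_a+C_1-C_2}{2}\,v(\vb+\zb\vx)
+\frac{C_a+C_2-C_1}{2}\,v(\vb-z\vx).\label{eq:V}
\end{align}
At the three points $\vx_j$, the potential $V_j\equiv V(\vx_j)$ takes the values
\begin{equation}\label{eq:Vj}
V_0=C_a\,v(\vb),\qquad V_1=C_1\,v(\vb/z),\qquad V_2=C_2\,v(\vb/\zb).
\end{equation}
These are exactly the attenuation rates of the three channels after $t_2$.

Before $t_1$ only the parent is present, and its attenuation rate is $V_0$.
Each vertex is linear in $\vp$ and becomes a gradient. The first acts at
$\vx'=0$ and the second at $\vx=\vx_j$. We therefore define
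\begin{equation}\label{eq:Psi}
\bm\Psi_j(\vx;t_2,t_1)
=e^{-\int_0^{t_1}dt\,V_0-\int_{t_2}^\infty dt\,V_j}\,
\nabla'K(\vx,t_2;\vx',t_1)\big|_{\vx'=0}.
\end{equation}
Adding the complex conjugate diagrams, the one-loop jet function is
\begin{equation}\label{eq:master}
J_a^{(1)}=\alpha_s\sum_{a\to12}\int_0^1dz\,\frac{P(z)}{\omega^2}
\sum_jh_j\,\re\int_0^\infty dt_1\int_{t_1}^\infty dt_2\,
e^{-\epsilon(t_1+t_2)}\,\nabla\cdot\bm\Psi_j(\vx_j;t_2,t_1),
\end{equation}
with $\epsilon\to0^+$. The spin and colour sums give
\begin{equation}
P_{q\to qg}=C_F\frac{1+z^2}{\zb},\qquad
P_{g\to gg}=\frac{N_c}{2}\,\frac{1+z^4+\zb^4}{z\zb},\qquad
P_{g\to q\bar q}=\frac{n_f}{2}(z^2+\zb^2).
\end{equation}
As a check of the normalization, for $v=0$ Eq.~\eqref{eq:master} becomes
\begin{equation}\label{eq:vacuum}
2\alpha_s\sum_{a\to12}\int_0^1dz\,P(z)\int\frac{d^2\vp}{(2\pi)^2\,\vp^2}
\Big[z\,e^{i\vb\cdot\vp/z}+\zb\,e^{-i\vb\cdot\vp/\zb}-1\Big],
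\end{equation}
which is the bare vacuum jet function.

Each channel of Eq.~\eqref{eq:master} has the structure found in
Refs.~\cite{Zak99,Zak18}. At large $N_c$, the channels $j=1,2$ are the quark
and gluon channels of Ref.~\cite{BLSS}. The quadrupole is needed there only for
the subtraction channel of the plus-prescription, which depends on the momenta
of both daughters. The virtual term that takes its place here does not.

\subsection{Reduction to in-medium times}

For $t_1>L$, all three channels carry the same factor $D_a(b)$, and this region
gives $D_a$ times Eq.~\eqref{eq:vacuum}. It is renormalized and matched onto
fragmentation functions as in vacuum.

For $t_1<L$ we can set $\epsilon=0$. Consider the vector field
\begin{equation}
\vW_j(\vx)=\frac{\vx-\vx_j}{(\vx-\vx_j)^2},\qquad
\nabla^2\vW_j=2\pi\nabla\delta^{(2)}(\vx-\vx_j).
\end{equation}
Equations~\eqref{eq:K} and~\eqref{eq:Psi} give
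$\nabla^2\bm\Psi_j=-2i\omega(\partial_{t_2}+V-V_j)\bm\Psi_j$, and hence
\begin{equation}\label{eq:parts}
\nabla\cdot\bm\Psi_j(\vx_j)
=-\frac1{2\pi}\int d^2\vx\,\vW_j\cdot\nabla^2\bm\Psi_j
=\frac{i\omega}{\pi}\int d^2\vx\,
\vW_j\cdot(\partial_{t_2}+V-V_j)\bm\Psi_j .
\end{equation}
The time derivative integrates to two boundary terms. The one at
$t_2\to\infty$ vanishes, because the free phase $e^{-i\vp^2t_2/2\omega}$
oscillates away. At $t_2=t_1$, $\bm\Psi_j$ is a real multiple of
$\nabla\delta^{(2)}(\vx)$, so that this boundary term is imaginary and drops
out. This remains true when the vertices are regulated by a real function of
$\vp^2$. The rest of Eq.~\eqref{eq:parts} vanishes outside the medium, and we
obtain
\begin{equation}\label{eq:split}
J_a=D_a\,J_a^{\rm vac}(b,\mu,\nu)+J_a^{\rm med}(b)+\mathcal O(\alpha_s^2),
\end{equation}
with
\begin{equation}\label{eq:main}
J_a^{\rm med}=\frac{\alpha_s}{\pi}\sum_{a\to12}\int_0^1dz\,\frac{P(z)}{\omega}
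\sum_jh_j\,\re\,i\int_0^Ldt_2\int_0^{t_2}dt_1\int d^2\vx\,
\big[V(\vx,t_2)-V_j(t_2)\big]\,\vW_j\cdot\bm\Psi_j .
\end{equation}
This expression contains the in--in and in--out regions of both the real and
the virtual terms. At $b=0$ the three channels coincide, and $\sum_jh_j=0$
gives the energy sum rule $J_a^{\rm med}(0)=0$.

\subsection{Soft divergence and its renormalization}\label{sec:ren}

The only possible singularity of Eq.~\eqref{eq:main} lies at small
$\tau=t_2-t_1$, and we extract it with an expansion by regions. Since $V$ is
bounded, $K$ is free up to corrections of relative order $V\tau$, so that
$\nabla'K\to-\omega^2\vx\,e^{i\omega\vx^2/2\tau}/(2\pi\tau^2)$. Apart from the
attenuation factor in Eq.~\eqref{eq:Psi}, channel $j$ then contributes, per
unit $z$, $t_2$ and $\tau$,
\begin{equation}\label{eq:short}
\alpha_sP(z)\,h_j\,\frac{\omega}{2\pi^2\tau^2}\int d^2\vx\,
f_j(\vx)\,\sin\frac{\omega\vx^2}{2\tau},\qquad
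f_j=(V-V_j)\,\vx\cdot\vW_j .
\end{equation}

At fixed $z$ the phase is rapid. The angular average of $f_j$ is
$\mathcal O(r^2\ln r)$ at the origin, and $f_j$ is bounded at $\vx_j$. The
$\vx$ integral is therefore $\mathcal O(\tau^2\ln\tau)$, and
Eq.~\eqref{eq:short} is integrable at $\tau=0$. Thus $J_a^{\rm med}$ has no
ultraviolet divergence, even in the virtual channel. The divergent term found
for $\langle p_\perp^2\rangle$ in Ref.~\cite{Zak18} is absent, because for an
angular measurement the parent dipole is the same in real and virtual terms.

The phase is slow for $\omega\lesssim\tau/b^2$, which is a strip of width
$\tau/(Eb^2)$ at each endpoint in $z$. There the integrand of
Eq.~\eqref{eq:short} is of order $Ph_j/\tau$. A $1/\tau$ singularity after the
$z$ integration thus requires the soft gluon pole of $P$, and no factor of the
gluon fraction from the weights. Taking the soft gluon to be daughter 2, we can
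set $P\,dz\to2C_a\,d\omega/\omega$, where both endpoints are included for
$g\to gg$. Only $j=1$ and $j=0$ survive, with weights $1$ and $-1$ and the
common attenuation factor $D_a$. In this limit $\vx_1=\vb$, $V_1=V_0$ and
\begin{equation}
f_1-f_0=\frac{N_c}{2}\big[v(\vx)+v(\vb-\vx)-v(\vb)\big]\,
\frac{\vb\cdot(\vx-\vb)}{(\vx-\vb)^2}.
\end{equation}
The $\omega$ integral gives
$\int_0^\infty d\omega\,\sin(\omega\vx^2/2\tau)=2\tau/\vx^2$. The bracket is
symmetric under $\vx\to\vb-\vx$, and averaging over this reflection replaces
$\vb\cdot(\vx-\vb)$ by $-\vb^2/2$. With $\ab=\alpha_sN_c/\pi$, the singular
part is
\begin{align}
\frac{dJ_a^{\rm med}}{dt_2\,d\tau}&\to-\frac{\ab}{\tau}\,C_a\,D_a(b)\,
(\chi v)(\vb,t_2),\label{eq:sing}\\
(\chi v)(\vb)&=\int\frac{d^2\vx}{2\pi}\,\frac{\vb^2}{\vx^2(\vb-\vx)^2}
\big[v(\vx)+v(\vb-\vx)-v(\vb)\big].
\end{align}
The corrections are smaller by a factor of order $\tau$, up to logarithms, and
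are integrable.

The operator $\chi$ is the BFKL kernel~\cite{BFKL}, as expected from
Refs.~\cite{Iancu,SV,MRSV,KTV}. Equation~\eqref{eq:sing} is local in time and
proportional to $C_aD_a$, and it contains all multiple scattering through
$D_a$. It is therefore the first-order change of $D_a$ under a shift of $v$,
and the shift is the same for quarks and gluons. We restrict
Eq.~\eqref{eq:main} to $\tau>\tau_0$, introduce a separation time $\tau_R$, and
define
\begin{align}
v(\vb,t;\tau_R)&=v(\vb,t)+\ab\ln\frac{\tau_R}{\tau_0}\,(\chi v)(\vb,t),
\label{eq:vR}\\
J_a^{\rm fin}(b;\tau_R)&=\lim_{\tau_0\to0}\Big[J_a^{\rm med}\big|_{\tau>\tau_0}
+\ab\ln\frac{\tau_R}{\tau_0}\,C_aD_a\int_0^Ldt\,(\chi v)(\vb,t)\Big].
\label{eq:fin}
\end{align}
Let $D_a(b;\tau_R)$ be the broadening factor computed with Eq.~\eqref{eq:vR}.
Then $D_a+J_a^{\rm med}=D_a(b;\tau_R)+J_a^{\rm fin}$, up to terms of order
$\alpha_s^2$ or vanishing with $\tau_0$. A different cutoff on short-lived soft
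gluons would change the result by $D_a$ times a local time integral, which is
again a redefinition of $v$. The TEEC becomes
\begin{align}\label{eq:final}
\frac1\sigma\frac{d\Sigma}{d\phi}
={}&\frac{p_T}{\pi}\int_0^\infty db\,\cos[b\,p_T(\pi-\phi)]\,U(b)\nonumber\\
&\times\Big\{D_q^2(b;\tau_R)\big[HSJ_qJ_{\bar q}\big]^{\rm vac}
+2D_q(b;\tau_R)\,J_q^{\rm fin}(b;\tau_R)\Big\}.
\end{align}
The vacuum product is taken at its natural scales and expanded to one loop, and
$U$ is the vacuum evolution and non-perturbative factor. Since
$J_q^{\rm fin}$ depends on neither $\mu$ nor $\nu$, the same $U$ as in
Ref.~\cite{BLSS} applies. Equation~\eqref{eq:final} is independent of $\tau_R$
at $\mathcal O(\alpha_s)$.

The cancellation anticipated in Ref.~\cite{BLSS} can now be stated explicitly.
If the broadening factors are assigned to the soft function, then
\begin{equation}
S^{\rm med}=S^{\rm vac}D_q^2(b;\tau_R),\qquad
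\frac{d\ln S^{\rm med}}{d\ln\tau_R}=-2\ab\,C_F\int_0^Ldt\,(\chi v)(\vb,t),
\end{equation}
and this dependence cancels that of the two jet functions
$J_q^{\rm vac}+J_q^{\rm fin}/D_q$.

\section{Analytic evaluation in the harmonic approximation}\label{sec:HO}

We now take a static medium with $v=\bar q\,\vx^2/4$. The quark and gluon
transport coefficients are $\hat q=C_F\bar q$ and $\hat q_A=N_c\bar q$, and
$N_c$ remains finite. Equation~\eqref{eq:V} becomes
$V=V_0+\bar q\kappa[(\vx-n\vb)^2-n^2\vb^2]/4$, where
\begin{equation}
\kappa=\zb\,C_1+z\,C_2-z\zb\,C_a,\qquad
n=\frac{(z-\zb)C_a+C_2-C_1}{2\kappa}.
\end{equation}
We also define
\begin{gather}
\Omega=e^{-i\pi/4}\sqrt{\frac{\bar q\kappa}{2\omega}},\qquad
\Lambda=\frac{\bar q\kappa\,b^2}{4},\qquad d_j=\rho_j-n,\qquad
s=\sin\Omega\tau,\qquad c=\cos\Omega\tau,\\
X_j=-\frac{\Lambda\,(c\,d_j+n)^2}{\Omega\,s\,c},\qquad
\Phi=V_0\tau+\Lambda n^2\Big(\frac{s}{\Omega c}-\tau\Big).
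\end{gather}
At fixed $\tau$, the $t_1$ integral of the attenuation factor in
Eq.~\eqref{eq:Psi} gives $G_j(L-\tau)$, with
\begin{equation}\label{eq:G}
G_j(u)=\int_0^udt\,e^{-V_0(u-t)-V_jt}
=\frac{e^{-V_0u}-e^{-V_ju}}{V_j-V_0},\qquad G_0(u)=u\,e^{-V_0u}.
\end{equation}
The $\vx$ integral is done in App.~\ref{app:gauss}. The result is
$J_a^{\rm med}=\int_{\tau_0}^Ld\tau\,F(\tau)$, where
\begin{align}
F(\tau)&=\frac{\alpha_s}{\pi}\sum_{a\to12}\int_0^1dz\,P(z)
\sum_{j=0}^2h_j\,G_j(L-\tau)\,\re Z_j(\tau),\label{eq:HO}\\
Z_j(\tau)&=e^{-\Phi}\bigg\{-\frac{\Omega^2}{c^2}
+\frac{\Lambda\Omega\,s\,n(n-c\,d_j)}{c^3}
+\frac{\Omega^2d_j(d_j+c\,n)}{(c\,d_j+n)^2}\big(1-e^{-X_j}\big)\bigg\}.
\label{eq:Z}
\end{align}
At fixed $z$, each $Z_j$ is bounded as $\tau\to0$, in agreement with
Sec.~\ref{sec:ren}. No momentum regulator is needed. As a check, at $b=0$ each
channel gives $\int_0^Ld\tau\,(L-\tau)(-\Omega^2/c^2)=\ln\cos\Omega L$, which
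is the BDMPS--Z spectrum.

For a harmonic $v$, the integral $\chi v$ diverges logarithmically at large
$r$, and multiple scattering cuts it off at $r^2\sim1/(\hat q_A\tau)$. With
$\lambda_a=V_0L$, the short-time limit derived in App.~\ref{app:short} is
\begin{equation}\label{eq:ell}
F(\tau)\to-\ab\,\lambda_aD_a\,\frac{\ell(\tau)}{\tau},\qquad
\ell(\tau)=\ln\frac{16}{\hat q_Ab^2\tau}-1-\gamma_E .
\end{equation}
For $\tau_R\le L$, Eqs.~\eqref{eq:vR} and~\eqref{eq:fin} are thus replaced by
\begin{align}
\hat q(b;\tau_R)&=\hat q\,\Big\{1+\frac{\ab}{2}
\big[\ell^2(\tau_0)-\ell^2(\tau_R)\big]\Big\},\label{eq:qR}\\
J_a^{\rm fin}(b;\tau_R)&=\int_0^Ld\tau\,\Big[F(\tau)
+\Theta(\tau_R-\tau)\,\ab\,\lambda_aD_a\,\frac{\ell(\tau)}{\tau}\Big].
\label{eq:finHO}
\end{align}
Equation~\eqref{eq:qR} contains the double logarithm of Ref.~\cite{LMW}.
Equation~\eqref{eq:finHO} is the full remainder at finite $b$, $E$ and $L$, and
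it is a convergent double integral of elementary functions.

\section{Consequences for the TEEC}\label{sec:limits}

\subsection{Dense medium}

Let $\xi=\hat qL^2/E$ be large at fixed $\lambda_a$. Then $|\Omega|L\gg1$, the
$\tau$ integral is confined to $\tau\lesssim1/|\Omega|$, and the first term of
Eq.~\eqref{eq:Z} dominates. Using
$\re\int_0^\infty d\tau\,(-\Omega^2/c^2)=|\Omega|/\sqrt2$, we find that
$J_a^{\rm fin}$ tends to
\begin{equation}\label{eq:dense}
J_a^{\rm dense}=\sum_{a\to12}\int_0^1dz\,\Gamma(z)
\big[z\,G_1(L)+\zb\,G_2(L)-G_0(L)\big],\qquad
\Gamma=\frac{\alpha_sP(z)|\Omega|}{\sqrt2\,\pi}.
\end{equation}
This is of order $\alpha_s\sqrt\xi$, whereas the other terms grow only
logarithmically with $\xi$. Equation~\eqref{eq:dense} is the first iteration of
the cascade equation of Refs.~\cite{BDIM2,BFM}, weighted with energy and
written in impact parameter space, which is an independent check. It is also
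the overlap term to subtract when Eq.~\eqref{eq:final} is matched to that
cascade.

We can now compare with Ref.~\cite{BLSS} at large $N_c$. There the virtual
channel is replaced by a real emission with weight $-1$ and phase
$e^{i\vb\cdot(\vP+\vp)}$, where $\vP+\vp=(1+\zb)\vp_1+\zb\vp_2$. In a dense
medium the daughters broaden independently after the splitting, up to relative
corrections of order $1/(|\Omega|L)$~\cite{BDIM1}. The effect of the
plus-prescription is thus to replace $G_0$ in Eq.~\eqref{eq:dense} by the
function $G_u$, given by Eq.~\eqref{eq:G} with the final rate
$V_u=V_0[(1+\zb)^2+2\zb^2]$. The omitted term is
\begin{equation}\label{eq:diff}
\Delta J_q=\int_0^1dz\,\Gamma(z)\big[G_u(L)-G_0(L)\big]<0 .
\end{equation}
The sign holds for every $b>0$, since $V_u>V_0$. The term is of order
$\alpha_s\sqrt\xi$, like the correction that was kept. It arises because a
quark that has lost energy is deflected through a larger angle by later
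collisions. At $\phi=\pi$ it is integrated against the positive weight $UD_q$,
so that it lowers the peak further.

For $\lambda_q\ll1$ we have $G_u-G_0\simeq-L\lambda_q\,\zb\,(5-3z)/2$, and
\begin{equation}\label{eq:csize}
\Delta J_q\simeq-k\,\alpha_sC_F\sqrt\xi\;\lambda_q,\qquad
k=\frac1{4\pi}\int_0^1dz\,\frac{(1+z^2)^{3/2}(5-3z)}{\sqrt{z\zb}}.
\end{equation}
The bounds
$1+\frac32z^2\le(1+z^2)^{3/2}\le1+\frac32z^2+\frac38z^4$ reduce $k$ to beta
functions and give $1.22<k<1.29$. Equation~\eqref{eq:csize} comes from finite
$z$ and scales as $L^2/\sqrt E$. A soft function built from Wilson lines does
not depend on $E$, and a shift of $\hat q$ gives a term linear in $L$, so that
neither can absorb it.

The classical broadening term is $-\lambda_q$. Equation~\eqref{eq:csize}
rescales it by $1+k\alpha_sC_F\sqrt\xi$, so that an extraction of $\hat q$ that
omits this term is biased by an amount that depends on $p_T$. The parameters of
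Ref.~\cite{BLSS} correspond to $0.8\lesssim\xi\lesssim6$. The dense limit is
only indicative in this range, but it suggests an effect comparable to
classical broadening.

\subsection{High jet energy}

For $E\to\infty$ at fixed $b$ and $L$, only $\zb\to0$ contributes. If also
$\hat q_ALb^2\ll1$, the calculation of App.~\ref{app:short} applies to all
$\tau<L$, and $F=-\ab\,V_0D_a(L-\tau)\,\ell(\tau)/\tau$. Hence
\begin{equation}
J_a^{\rm med}=-\ab\,\lambda_aD_a\Big[\tfrac12\ell^2(\tau_0)
-\tfrac12\ell^2(L)-\ell(L)-1\Big].
\end{equation}
The radiative correction therefore tends to a nonzero limit at large $p_T$.
This limit comes entirely from the terms that the plus-prescription removes.

\subsection{Large decorrelations}

The tail of the TEEC is governed by the terms of $J_a^{\rm fin}$ that are not
analytic at $b=0$. With $\beta=b\sqrt{\hat q_AL}/2$ and
$\xi_A=\hat q_AL^2/E$, App.~\ref{app:smallb} gives, for any fixed $\xi_A$,
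\begin{equation}\label{eq:smallb}
J_a^{\rm fin}=\frac{\alpha_sC_a}{\pi}\Big\{
-\frac85\,\Gamma\big(\tfrac34\big)\sqrt{\xi_A\beta}
+\sqrt\pi\,\beta\Big[\ln\frac{\beta}{\xi_A}+1+\frac{\gamma_E}{2}\Big]
+\mathcal O(\beta^{4/3})\Big\},
\end{equation}
where $\Gamma(\cdot)$ is now Euler's function. The $\sqrt b$ behaviour was
noted in Ref.~\cite{BLSS}, with a fitted coefficient.
Equation~\eqref{eq:smallb} fixes that coefficient, and shows that the next term
is $b\ln b$ rather than the $b^{3/2}$ used in the fit.

We insert this in Eq.~\eqref{eq:final} at fixed order, $U=1$, and use
$\int_0^\infty db\,b^y\cos(kb)=-\Gamma(y+1)\sin(\pi y/2)\,k^{-y-1}$ together
with its derivative in $y$. With $\delta=\pi-\phi$ and
$\theta_A=\sqrt{\hat q_AL}/p_T$, the medium-induced excess at
$\delta/\theta_A\to\infty$, $\delta\ll1$, is
\begin{equation}\label{eq:tail}
\frac1\sigma\frac{d\Sigma^{\rm med}}{d\phi}\simeq
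\frac{\alpha_sC_F}{\pi^{3/2}}\bigg\{\frac45\,\Gamma\big(\tfrac34\big)
\frac{\sqrt{\xi_A\theta_A}}{\delta^{3/2}}
+\frac{\theta_A}{\delta^2}\Big[\ln\frac{2\xi_A\delta}{\theta_A}-2
+\frac{\gamma_E}{2}\Big]\bigg\}.
\end{equation}
Neither term depends on $\tau_R$. The leading one scales as
$\hat q^{3/4}L^{5/4}/p_T$.

\section{Conclusions}\label{sec:concl}

We have completed the one-loop medium correction to the back-to-back TEEC jet
function. Because the measurement is a one-body operator, the real and virtual
terms are all values of one three-body propagator, and neither large $N_c$ nor
a harmonic or static medium is required. The medium-dependent part is
ultraviolet finite. Its soft divergence renormalizes the dipole cross section
and leaves the vacuum evolution factor unchanged at this order. For a harmonic
medium, the renormalized correction is a double integral of elementary
functions.

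The term omitted by the plus-prescription is not purely a soft effect. In a
dense medium it contains a negative contribution from finite momentum
fractions, as large parametrically as the rest of the radiative correction. At
high jet energy it is the whole correction.

Several questions remain open. We have assumed the factorization formula rather
than proved it, and we have not computed wide-angle interference near the hard
vertex. The dipole cross section at the scale $\tau_0$ is an input, which a
microscopic model of the plasma should supply. The medium response is not
included. Finally, updating the percentages of Ref.~\cite{BLSS} requires a
numerical evaluation of Eqs.~\eqref{eq:final} and~\eqref{eq:finHO}, which we
have not performed.

\appendix

\section{Transverse integral in the harmonic approximation}\label{app:gauss}

With $\bm\varrho=\vx-n\vb$ and $\bm\varrho'=\vx'-n\vb$, the solution of
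Eq.~\eqref{eq:K} is
\begin{equation}
K=e^{-(V_0-\Lambda n^2)\tau}\,\frac{\omega\Omega}{2\pi i s}
\exp\Big\{\frac{i\omega\Omega}{2s}\big[c(\bm\varrho^2+\bm\varrho'^2)
-2\bm\varrho\cdot\bm\varrho'\big]\Big\}.
\end{equation}
Completing the square at $\vx'=0$ gives
\begin{equation}
\nabla'K=-\frac{i\omega\Omega}{sc}\,e^{-\Phi}
\Big(\vu-\frac{ns^2}{c}\,\vb\Big)\frac A\pi\,e^{-A\vu^2},\qquad
\vu=\vx-n\Big(1-\frac1c\Big)\vb,
\end{equation}
where $A=-i\omega\Omega c/(2s)=-\Lambda c/(\Omega sb^2)$ has a positive real
part. Let $\vy=\vx-\vx_j=\vu-\ve$, with $\ve=(d_j+n/c)\vb$, so that
$A\ve^2=X_j$. Then
\begin{equation}
(V-V_j)\,\vW_j=\frac{\Lambda}{b^2}
\Big[\vy+2d_j\,\frac{(\vy\cdot\vb)\,\vy}{\vy^2}\Big].
\end{equation}
We denote averages with the weight $(A/\pi)e^{-A\vu^2}$ by angle brackets, and
write $\varphi=(1-e^{-X_j})/X_j$. Besides $\langle\vy\rangle=-\ve$ and
$\langle\vy\cdot\vu\rangle=1/A$, we need
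\begin{equation}
\Big\langle\frac{\vy}{\vy^2}\Big\rangle=-A\varphi\,\ve,\qquad
\Big\langle\frac{(\vy\cdot\vb)(\vy\cdot\vu)}{\vy^2}\Big\rangle
=-\frac\varphi2\,\ve\cdot\vb,\qquad
\Big\langle\frac{(\vy\cdot\vb)^2}{\vy^2}\Big\rangle
=b^2\Big(1-\frac\varphi2\Big).
\end{equation}
The first is Gauss's law for a Gaussian charge. The second follows from it by
parts, using $\nabla\cdot[\vy(\vy\cdot\vb)/\vy^2]=\vy\cdot\vb/\vy^2$. The third
follows from the second on setting $\vu=\vy+\ve$, since $\ve$ is parallel to
$\vb$. All three extend from real to complex $A$ and $\ve$ by analyticity.
Collecting terms,
\begin{equation}
\frac i\omega\int d^2\vx\,(V-V_j)\,\vW_j\cdot\nabla'K
=\frac{\Lambda\Omega\,e^{-\Phi}}{sc}\Big[\frac1{Ab^2}
+\frac{ns^2}{c}\Big(\frac nc-d_j\Big)-d_j(d_j+cn)\,\varphi\Big],
\end{equation}
which is $Z_j$ of Eq.~\eqref{eq:Z}.

\section{Short-time limit}\label{app:short}

As in Sec.~\ref{sec:ren}, the singular part of $F$ comes from the channels
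$j=1,0$ at $\zb\to0$. In this limit $\kappa=N_c$, $n=d_1=-d_0=1/2$ and
$\Lambda=\hat q_Ab^2/4$, so that
\begin{equation}
Z_1-Z_0=e^{-\Phi}\Big\{-\frac{\Lambda\Omega s}{2c^2}
+\Omega^2\Big[\frac{1-e^{-X_1}}{1+c}-\frac{1-e^{-X_0}}{1-c}\Big]\Big\},
\qquad X_{1,0}=-\frac{\Lambda(1\pm c)^2}{4\Omega sc}.
\end{equation}
Let $x=\Omega\tau$ and $w=\omega b^2/2\tau$, which satisfy
$w|x|^2=\Lambda\tau$. For $\Lambda\tau\ll1$ the regions $w\ll1$ and $|x|\ll1$
overlap and cover all $\omega$. In the first we expand in $X_{1,0}$, and in the
second $X_1\to-iw$. This gives
$\re(Z_1-Z_0)=-\Lambda e^{-V_0\tau}R/(2\tau)$, with
\begin{equation}
R=\re\frac{x}{\sin x\,\cos^2x}\quad(w\ll1),\qquad
R=\frac{\sin w}{w}\quad(|x|\ll1).
\end{equation}
We split the $\omega$ integral at a point $(x_*,w_*)$ of the overlap. A
primitive of $1/(\sin x\cos^2x)$ is $\sec x+\ln\tan(x/2)$, whose real part
vanishes at infinity along $\arg x=-\pi/4$. Therefore
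\begin{equation}\label{eq:two}
\re\int_{x_*}^\infty\frac{dx}{\sin x\cos^2x}=\ln\frac{2}{|x_*|}-1,\qquad
\int_{w_*}^\infty dw\,\frac{\sin w}{w^2}=\ln\frac1{w_*}+1-\gamma_E .
\end{equation}
Since $|x|\propto\omega^{-1/2}$, the integral $\int R\,d\omega/\omega$ is twice
the first expression plus the second. It equals
$\ln(4/\Lambda\tau)-1-\gamma_E=\ell(\tau)$. Multiplying by
$(2\alpha_sC_a/\pi)\,G_0(L-\tau)$, and using $C_a\Lambda=N_cV_0$, gives
Eq.~\eqref{eq:ell}. The corrections are of relative order $\Lambda\tau$,
$\tau/L$ and $\tau/(Eb^2)$, up to logarithms.

As a check, we can integrate over $\tau$ at fixed $\omega$ instead. The two
expressions in Eq.~\eqref{eq:two} then enter with equal weight, and at large
$N_c$
\begin{equation}
\int\frac{d\tau}{\tau}\,R=\ln\frac{4}{b^2\sqrt{\hat q\,\omega}}-\gamma_E .
\end{equation}
This reproduces the sum of Eqs.~(29) and~(34) of Ref.~\cite{LMW}, including the
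constant.

\section{Small impact parameter}\label{app:smallb}

For $b\to0$, the leading terms come from measuring a soft gluon with
$\zb\sim\beta$. They are given by the difference of the channels $j=2$ and
$j=0$, with the weight $\zb P\to2C_a$. The remaining terms are of order
$\beta^{3/2}$ or smaller, up to logarithms. At fixed $b/\zb$ we have
$V_0\to0$, $\Phi\to0$, $V_2L=\beta^2/\zb^2$ and
\begin{equation}
Z_2\to-\frac{\Omega^2}{c^2}\,e^{-X},\qquad X=-\frac{V_2\,c}{\Omega s},\qquad
|\Omega|L=\sqrt{\frac{\xi_A}{2\zb}}\gg1 .
\end{equation}
Since $\tau\lesssim1/|\Omega|$, we expand
$G_2(L-\tau)\simeq G_2(L)-\tau e^{-V_2L}$. With $X$ as the integration
variable, the first term involves
\begin{equation}\label{eq:Xint}
\int_0^\infty d\tau\,Z_2=V_2\int_{V_2/(i\Omega)}^\infty\frac{dX}{X^2}\,e^{-X}
=i\Omega+V_2\Big[\ln\frac{V_2}{i\Omega}+\gamma_E-1\Big]
+\mathcal O\Big(\frac{V_2^2}{\Omega}\Big).
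\end{equation}
The second involves $\int_0^\infty d\tau\,\tau(-\Omega^2/c^2)=\ln2$.
Subtracting the virtual channel, $\ln|\cos\Omega L|\simeq|\Omega|L/\sqrt2-\ln2$,
we obtain
\begin{equation}
J_a^{\rm fin}\simeq\frac{2\alpha_sC_a}{\pi}\int_0^\infty d\zb\,
\bigg\{\frac{|\Omega|}{\sqrt2}\big[G_2(L)-L\big]
+\big(1-e^{-V_2L}\big)\Big[\ln\frac{2V_2}{|\Omega|}+\gamma_E-1\Big]\bigg\}.
\end{equation}
Here $G_2(L)-L=L\int_0^1d\eta\,(e^{-\eta\beta^2/\zb^2}-1)$. Both terms follow
from
\begin{equation}
\int_0^\infty d\zb\,\zb^{\,y}\big(1-e^{-\beta^2/\zb^2}\big)
=-\frac12\,\Gamma\Big(-\frac{y+1}{2}\Big)\beta^{\,y+1}.
\end{equation}
The first needs $y=-1/2$. The second needs the value and the derivative at
$y=0$, where $\psi(-1/2)=2-\gamma_E-2\ln2$. The result is
Eq.~\eqref{eq:smallb}. The expansion in Eq.~\eqref{eq:Xint} fails for
$V_2\gtrsim|\Omega|$, that is for $\zb\lesssim\beta^{4/3}$, and this region
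sets the size of the remainder.

\end{document}
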